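\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defin}{Definition}[section]
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{remark}[defin]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\io}{\int_\Omega}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Polyharmonic equations with absorption]{Uniqueness and nonuniqueness results for polyharmonic equations with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when solutions $u\in L^q(\Omega)$ are unique for the problem
$$\begin{cases}
(-\Delta)^m u+|u|^{q-1}u=\mu & \text{in }\Omega,\\
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0 & \text{on }\partial\Omega,
\end{cases}$$
where $\Omega\subset\rn$ is smooth and bounded, $N>2m$, $q>1$ and $\mu$ is a finite measure. If $(m,N)\ne(2,8)$, uniqueness holds for all data exactly when $q\le N/(N-2m)$, or $m=1$, or $N\le 2m+2$, or $(m,N)=(2,7)$. Otherwise there are arbitrarily small integrable data with a continuum of compactly supported solutions. Moreover, for every $q>1$ and suitable $m$ and $N$, every integrable datum, including $\mu=0$, has a dense set of solutions.
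\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model problem with absorption and irregular data is
\begin{equation}\label{second}
\begin{cases}
-\Delta u+|u|^{q-1}u=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a smooth bounded domain of $\rn$ and $q>1$.

For $\mu\in L^1(\Omega)$, Brezis and Strauss \cite{bs} proved that \eqref{second} has exactly one solution in $L^q(\Omega)$. For measures, existence can fail when $(N-2)q\ge N$ (see \cite{beb}). Baras and Pierre \cite{bp} characterized the admissible measures by means of a capacity; see also \cite{gm,bmp}.

Uniqueness, on the other hand, never fails for \eqref{second}. It follows from Kato's inequality and the monotonicity of the absorption, for every $q$ and every measure. Brezis \cite{br} showed that in $\rn$ it holds in the class $L^q_{loc}$, with no condition at infinity.

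This paper concerns the corresponding problem of order $2m$,
\begin{equation}\label{pb}
\begin{cases}
(-\Delta)^m u+|u|^{q-1}u=\mu & \text{in }\Omega,\\
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
For $m\ge2$ the operator is still monotone, but Kato's inequality is lost and much less is known. Solutions of finite energy are unique; we refer to Brezis and Browder \cite{bb} for that theory. Bernis \cite{be} extended the theorem of \cite{br} to solutions of locally finite energy when $(N-2m)q<N+2m$. The removability results of \cite{bp} hold for operators of any order. When $(N-2m)q<N$, uniqueness with measure data follows from a routine duality argument. To our knowledge, it has remained open whether $L^q$ solutions are unique when $m\ge2$ and $(N-2m)q\ge N$, even for $\mu=0$.

We decide when uniqueness holds for all data, for every $q>1$ and every pair $(m,N)$ other than $(2,8)$. It holds up to and including the exponent $N/(N-2m)$. Above this exponent it holds exactly in the dimensions where Maz'ya's weighted positivity inequality \cite{md,m1} is available. In the other dimensions it fails for $L^1$ data, and it fails even among limits of smooth solutions. For instance, uniqueness for $\Delta^2u+u^3=f\in L^1(\Omega)$ holds if $N\le7$ and fails if $N\ge9$. The case $m=2$, $N=8$, $q>2$ is not decided here.

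For large $m$ we prove a stronger failure. For most of the range between $N/(N-2m)$ and the Sobolev exponent, the homogeneous equation has nonzero solutions with compact support. Thus the theorem of \cite{br} does not extend to arbitrary order, and the energy assumption in \cite{be} cannot be dropped. In the same range we show that the existence criterion of Baras and Pierre remains true.

The solutions are built by an iteration in the spirit of convex integration; see \cite{ms} for the use of concentrated building blocks and \cite{ct} for very weak solutions of a monotone equation. At each step a diffuse error is exchanged for many concentrated masses, of which the nonlinearity absorbs a fixed proportion. The masses are arranged periodically at a critical size, like the holes of Cioranescu and Murat \cite{cm}. The loss of mass along concentrating sequences of data for \eqref{second} was studied by Marcus and Ponce \cite{mp}.

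Section \ref{sec:not} fixes the notation and collects the linear tools. Section \ref{sec:main} contains the notion of solution and the statements. Uniqueness is proved in Section \ref{sec:uni}. Section \ref{sec:scheme} develops the iteration, and Section \ref{sec:non} applies it to prove the nonuniqueness theorems. Section \ref{sec:rem} comments on other nonlinearities and on the remaining case.

\section{Notations and preliminaries}\label{sec:not}

Throughout, $m\ge1$ is an integer, $N>2m$, $q>1$, $q'=q/(q-1)$, and $\Omega\subset\rn$ is a bounded domain of class $C^\infty$. We set
$$L=(-\Delta)^m,\qquad g(s)=|s|^{q-1}s,\qquad F(u)=Lu+g(u),\qquad a=N-2m.$$
The fundamental solution of $L$ is $\Phi(x)=\gamma|x|^{-a}$, with $\gamma>0$. We write $(w)_B$ for the mean of $w$ over $B$. Constants $C$ never depend on the index of a sequence. We will use the elementary inequalities
\begin{gather}
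|g(s+t)-g(s)|\le(|s|+|t|)^q-|s|^q\le q(|s|+|t|)^{q-1}|t|,\label{el1}\\
|g(s+t)-g(s)-g(t)|\le C\big(|s|^{q-1}|t|+|s||t|^{q-1}\big).\label{el2}
\end{gather}

Let $X$ be the space of functions in $C^\infty(\overline\Omega)$ which vanish on $\partial\Omega$ together with their derivatives of order less than $m$. Let $X_s=W^{2m,s}(\Omega)\cap W^{m,s}_0(\Omega)$. The following is the classical linear theory (see \cite{adn} and \cite[Chapter 2]{ggs}).

\begin{lemma}\label{adn}
For $1<s<\infty$, $L$ is an isomorphism of $X_s$ onto $L^s(\Omega)$, and it maps $X$ onto $C^\infty(\overline\Omega)$. In particular $X$ is dense in $X_s$.
\end{lemma}

The next inequality is elementary for $m=1$. For $m\ge2$ it is due to Maz'ya and to Maz'ya and Donchev (see \cite{md,m1,m2}).

\begin{lemma}\label{mazya}
Assume that
\begin{equation}\label{M}
m=1,\qquad\text{or}\qquad N\le2m+2,\qquad\text{or}\qquad(m,N)=(2,7).
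\end{equation}
Then, for every real $\varphi\in C_c^\infty(\rn)$ and every $x_0\in\rn$,
\begin{equation}\label{wp}
\int\varphi(x)\,L\varphi(x)\,\Phi(x-x_0)\,dx\ge\tfrac12\varphi(x_0)^2.
\end{equation}
\end{lemma}

Inequality \eqref{wp}, with the integral taken over $\Omega$, extends to $x_0\in\Omega$ and $\varphi\in X_s$ with $s>N$. Indeed, take $\chi_1,\chi_2\in C_c^\infty(\Omega)$ with $\chi_1=1$ near $x_0$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Put $\Phi_0=\Phi(\cdot-x_0)$ and let $\mathcal E$ be the bilinear form of $L$ on $H_0^m(\Omega)$. The integral equals
$$\io\chi_1\Phi_0\,\varphi L\varphi+\mathcal E\big(\varphi,(1-\chi_1)\Phi_0\varphi\big).$$
This expression is continuous along sequences which converge in $H^m_0(\Omega)$, and also in $W^{2m,s}$ near $\operatorname{supp}\chi_1$. To obtain such a sequence in $C_c^\infty(\Omega)$, mollify $\chi_2\varphi$ and add $(1-\chi_2)\varphi_j$, where $\varphi_j\in C_c^\infty(\Omega)$ tends to $\varphi$ in $H_0^m(\Omega)$.

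A finite signed measure on $\Omega$ is called \emph{diffuse} if it vanishes on the Borel sets of zero Bessel capacity $C_{2m,q'}$. We need two known facts (see \cite{ah,bp,fp}).
\begin{itemize}
\item[(a)] If $K\subset\Omega$ is compact and $C_{2m,q'}(K)=0$, there are $\Psi_j\in C_c^\infty(\Omega)$, with supports shrinking to $K$, such that $0\le\Psi_j\le1$, $\Psi_j=1$ on $K$, and $\Psi_j\to0$ in $W^{2m,q'}$.
\item[(b)] Every nonnegative diffuse measure is the limit of an increasing sequence of nonnegative measures which belong to $W^{-2m,q}(\rn)$ and have compact support in $\Omega$.
\end{itemize}
They give the following decomposition, by the argument of \cite{gm,bgo}.

\begin{lemma}\label{dec}
A finite measure $\mu$ is diffuse if and only if there are $f\in L^1(\Omega)$ and $v\in L^q(\Omega)$ such that
\begin{equation}\label{deceq}
\io\varphi\,d\mu=\io f\varphi+\io vL\varphi\qquad\forall\varphi\in X.
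\end{equation}
\end{lemma}

\begin{proof}
If \eqref{deceq} holds, the test functions $\Psi_j$ show that $\mu(K)=0$ for every compact set $K$ of zero capacity. By inner regularity, $\mu$ is diffuse.

Conversely, apply (b) to $\mu^\pm$ and write $\mu=\sum_j\mu_j$, where $\sum_j|\mu_j|(\Omega)<\infty$ and each $\mu_j\in W^{-2m,q}(\rn)$ has compact support in $\Omega$. Choose a mollification $f_j\in C_c^\infty(\Omega)$ of $\mu_j$ such that $\mu_j-f_j$ has norm at most $2^{-j}$ in the dual of $W^{2m,q'}(\Omega)$. Then $f=\sum_jf_j\in L^1(\Omega)$. By Lemma \ref{adn},
$$\Big|\io\varphi\,d\mu-\io f\varphi\Big|\le C\|L\varphi\|_{q'}\qquad\forall\varphi\in X,$$
and the Riesz representation theorem provides $v$.
\end{proof}

\section{Main assumptions and results}\label{sec:main}

We use the notion of solution which is standard for \eqref{second}.

\begin{defin}\label{sol}
Let $\mu$ be a finite signed measure on $\Omega$. A \emph{solution} of \eqref{pb} is a function $u\in L^q(\Omega)$ such that
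$$\io uL\varphi+\io g(u)\varphi=\io\varphi\,d\mu\qquad\forall\varphi\in X.$$
\end{defin}

Our results are the following.

\begin{theorem}\label{thuni}
Assume either that $q\le N/(N-2m)$ or that \eqref{M} holds. Then \eqref{pb} has at most one solution for every finite measure $\mu$.
\end{theorem}

\begin{theorem}\label{thnon}
Assume that
\begin{equation}\label{bad}
m\ge2,\qquad N\ge\max\{2m+3,\,9\},\qquad q>\frac N{N-2m}.
\end{equation}
Let $u$ solve \eqref{pb} with datum $\mu$; for instance, $u=0$ and $\mu=0$. Let $U\subset\subset\Omega$ be open and nonempty, and let $\varepsilon>0$. Then there is $f\in L^1(\Omega)$, vanishing outside $U$ and with $\|f\|_1<\varepsilon$, such that the problem with datum $\mu+f$ has a continuum of distinct solutions, all equal to $u$ outside $U$.

If $u=0$, each of these solutions is the limit in $L^q(\Omega)$ of functions $u^k\in C_c^\infty(U)$ such that $F(u^k)\to f$ in $L^1(\Omega)$.
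\end{theorem}

\begin{theorem}\label{thwild}
Let $K_q=8q\log(10q)$ and assume that
\begin{equation}\label{window}
N+K_q\le(N-2m)q\le N+2m-K_q.
\end{equation}
\begin{itemize}
\item[i)] Problem \eqref{pb} has a solution if and only if $\mu$ is diffuse. In that case, and in particular for every $\mu\in L^1(\Omega)$, the solutions are dense in $L^1(\Omega)$.
\item[ii)] Every ball contains the support of a nonzero $u\in L^q(\rn)$ such that
$$(-\Delta)^mu+|u|^{q-1}u=0\quad\text{in }\mathcal D'(\rn).$$
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{thuni} and \ref{thnon} cover all $m$, $N$ and $q$, except $m=2$, $N=8$, $q>2$. For $u=0$ the solutions in Theorem \ref{thnon} have compact support, so they also disprove uniqueness under Navier conditions and in $\rn$. The last assertion of that theorem shows that approximation by smooth solutions does not select one of them.
\end{remark}

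\begin{remark}
For each $q>1$ and each $m\ge K_q+q$, some dimension $N$ satisfies \eqref{window}. One example is $q=2$, $N=5m$, $m\ge48$. We have not optimized $K_q$.
\end{remark}

\section{Proof of the uniqueness result}\label{sec:uni}

We argue by duality. The main point is a uniform bound for the dual problem.

\begin{lemma}\label{dual}
Let $V\ge0$ be measurable, let $V_k=\min\{V,k\}$, and let $\psi\in C_c^\infty(\Omega)$. Let $\varphi_k\in H_0^m(\Omega)$ solve
$$L\varphi_k+V_k\varphi_k=\psi.$$
If \eqref{M} holds, or if $V\in L^{N/(2m)}(\Omega)$, then $\varphi_k$ is bounded in $L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives $\varphi_k$, together with a bound in $H_0^m(\Omega)$ independent of $k$. Since $V_k$ is bounded, Lemma \ref{adn} and a bootstrap give $\varphi_k\in X_s$ for all $s<\infty$. Put $M_k=\|\varphi_k\|_\infty$.

If \eqref{M} holds, apply \eqref{wp} at a maximum point of $|\varphi_k|$. Since $\varphi_kL\varphi_k\le\psi\varphi_k$, we get $M_k^2\le C\|\psi\|_\infty M_k$, as required.

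Now let $V\in L^{N/(2m)}(\Omega)$, and suppose that $M_k\to\infty$ along a subsequence. Set $w_k=\pm\varphi_k/M_k$, with the sign chosen so that $w_k(x_k)=1$ at some $x_k\in\Omega$, and extend $w_k$ by zero. Then $|w_k|\le1$ and $w_k\to0$ in $L^2$. By dominated convergence,
$$Lw_k=\pm\psi/M_k-V_kw_k\to0\quad\text{in }L^{N/(2m)}(\Omega).$$
Lemma \ref{adn} and the Sobolev embedding give
$$\epsilon_k:=\|\nabla w_k\|_{L^N(\rn)}+\|Lw_k\|_{L^{N/(2m)}(\Omega)}\to0.$$

All balls below are centered at $x_k$. The mean $(w_k)_{B_r}$ tends to $1$ as $r\to0$ and to $0$ as $r\to\infty$. Let $\rho=\rho_k$ be the first radius at which it equals $1/2$. By the Sobolev--Poincar\'e inequality,
\begin{equation}\label{sp}
\frac1{|B_r|}\int_{B_r}|w_k-(w_k)_{B_r}|^N\le Cr^N\Big(\frac1{|B_r|}\int_{B_r}|\nabla w_k|^{N/2}\Big)^2\le C\epsilon_k^N.
\end{equation}
For large $k$ the ball $B=B_{\rho/2}$ lies in $\Omega$. Otherwise, since $\Omega$ is smooth and bounded, $w_k$ would vanish on a fixed proportion of $B_\rho$, contradicting \eqref{sp}.

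Let $D=\{w_k<0\}$. For $r\le\rho$ we have $|w_k-(w_k)_{B_r}|\ge1/2$ on $D$. Fubini's theorem, the first inequality in \eqref{sp}, and Hardy's inequality in $L^2$ yield
\begin{equation}\label{neg}
\begin{aligned}
\int_{B\cap D}\frac{dx}{|x-x_k|^N}&\le C\int_0^\rho\frac{|B_r\cap D|}{|B_r|}\,\frac{dr}r\\
&\le C\int_0^\infty\Big(\frac1{|B_r|}\int_{B_r}|\nabla w_k|^{N/2}\Big)^2r^{N-1}\,dr\le C\epsilon_k^N.
\end{aligned}
\end{equation}

Write $w_k=H+P$ in $B$, where $P=\Phi*(1_BLw_k)$ and $LH=0$. We have
$$(|P|)_B\le C\rho^{-a}\int_B|Lw_k|\le C\epsilon_k.$$
The interior estimate for polyharmonic functions and \eqref{sp} then give
$$|H(x_k)-\tfrac12|\le C\big(|H-\tfrac12|\big)_B\le C\epsilon_k.$$
On the other hand, $Lw_k\le|\psi|/M_k+V1_D$. By H\"older's inequality and \eqref{neg},
$$P(x_k)\le\frac C{M_k}+C\|V\|_{N/(2m)}\Big(\int_{B\cap D}\frac{dx}{|x-x_k|^N}\Big)^{a/N}\le\frac C{M_k}+C\epsilon_k^a.$$
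Hence $1=w_k(x_k)\le\frac12+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thuni}]
Let $u_1,u_2$ be two solutions and let $z=u_1-u_2$. Put $V=(g(u_1)-g(u_2))/z$ where $z\ne0$, and $V=0$ elsewhere. Then $0\le V\in L^{q'}(\Omega)$ and $Vz\in L^1(\Omega)$. The condition $q\le N/(N-2m)$ is equivalent to $q'\ge N/(2m)$, so Lemma \ref{dual} applies under either hypothesis.

We have $\io z(L\varphi+V\varphi)=0$ for all $\varphi\in X$, and by density for all $\varphi\in X_s$ with $s>\max\{N,q'\}$. Taking $\varphi=\varphi_k$ gives
$$\Big|\io z\psi\Big|=\Big|\io z(V-V_k)\varphi_k\Big|\le C\int_{\{V>k\}}V|z|\to0.$$
Since $\psi$ is arbitrary, $z=0$.
\end{proof}

\section{The approximation scheme in the supercritical case}\label{sec:scheme}

In this section $q>N/a$. We set
$$\kappa=\frac{2m}{q-1},\qquad d=N-\kappa q=a-\kappa,$$
so that $0<d<N$. If $\sigma\in C_c^\infty(\rn)$, the potential $Z=\Phi*\sigma$ is smooth and satisfies $|D^\alpha Z|\le C_\alpha(1+|x|)^{-a-|\alpha|}$. In particular $Z\in L^q(\rn)$.

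\begin{defin}\label{prof}
Let $I=[-1,1]$ or $I=\{-1,1\}$. An \emph{$I$-profile} is a pair $A,\sigma\in C_c^\infty(\rn)$ such that, with $Z=\Phi*\sigma$,
$$\beta:=\int_{\rn}\sigma>0,\qquad\theta:=\frac1\beta\int_{\rn}\max_{\tau\in I}\big|\tau\sigma+g(A+\tau Z)-g(A)\big|<1.$$
\end{defin}

Seen from far away, the perturbation $\tau Z$ carries the mass $\tau\beta$, while the error it makes in the equation is at most $\theta\beta$. Profiles will be constructed in Section \ref{sec:non}. We first use one to reduce an error which is constant on a cube. All cubes have sides parallel to the axes.

\begin{lemma}\label{cloud}
Let $(A,\sigma)$ be an $I$-profile and let $\theta<\theta_1<1$. There is a constant $C$ with the following property. Given an open cube $Q$ and $c>0$, put $M=c|Q|$. Then there are $A_n,z_n\in C_c^\infty(Q)$, tending to zero in $L^1(Q)$, such that for large $n$
\begin{gather}
\int_Q(|A_n|+|z_n|)^q\le CM,\qquad\|F(A_n)\|_1=\frac M\beta\|F(A)\|_1,\label{c1}\\
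\int_Q\max_{\tau\in I}\big|\tau c+F(A_n+\tau z_n)-F(A_n)\big|\le\theta_1M.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $Q$, $c$, or the parameters $R$ and $\eta$ chosen below.

\emph{Step 1: truncation.} Fix $\chi\in C_c^\infty(B_2(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$. For large $R\ge1$ put
$$Z_R=\chi(\cdot/R)Z,\qquad\rho_R=\sigma-LZ_R.$$
The decay of the derivatives of $Z$ gives
\begin{equation}\label{rho}
\operatorname{supp}\rho_R\subset B_{2R}(0),\qquad|\rho_R|\le CR^{-N},\qquad\int\rho_R=\beta.
\end{equation}

\emph{Step 2: concentration.} Divide $Q$ into $n^N$ equal cubes $Q_i$, with side $h$ and centers $x_i$. Define $r$ by
$$\beta r^d=ch^N,\qquad\text{so that}\qquad n^Nr^d=M/\beta.$$
Since $d<N$, we have $r/h\to0$ as $n\to\infty$. For a continuous function $Y$ with compact support, set
$$S_nY(x)=r^{-\kappa}\sum_iY\Big(\frac{x-x_i}r\Big),\qquad S_n'Y=r^{-2m}S_nY.$$
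For large $n$ the $i$-th term is supported inside $Q_i$. Since $\kappa q=\kappa+2m$,
\begin{equation}\label{scale}
g(S_nY)=S_n'g(Y),\qquad\|S_nY\|_q^q=\frac M\beta\|Y\|_q^q,\qquad\|S_n'Y\|_1=\frac M\beta\|Y\|_1.
\end{equation}
In particular $S_nY\to0$ in $L^1$. If $Y$ is smooth, then also $LS_nY=S_n'LY$.

\emph{Step 3: a periodic corrector.} Let $G$ be a $\mathbb Z^N$-periodic solution of
$$LG=\sum_{k\in\mathbb Z^N}\delta_k-1,$$
obtained by Fourier series. By elliptic regularity, $G-\Phi$ is smooth in $(-1,1)^N$. Hence $G\in W^{2m-1,1}_{loc}(\rn)$, and $|G(x)|\le C|x|^{-a}$ on $[-\frac34,\frac34]^N$. For $n$ so large that $2Rr\le h/4$, define the smooth $h\mathbb Z^N$-periodic function
$$y_n(x)=h^{-a}r^d\int_{\rn}G\Big(\frac{x-x_1-r\xi}h\Big)\rho_R(\xi)\,d\xi.$$
By \eqref{rho} and the choice of $r$,
\begin{equation}\label{Ly}
Ly_n=S_n'\rho_R-c\quad\text{in }Q.
\end{equation}
On $Q_i$ we have $|y_n(x)|\le Cr^d(Rr+|x-x_i|)^{-a}$. Since $aq>N$ and $dq+N-aq=d$, it follows that
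\begin{equation}\label{yq}
\int_Q|y_n|^q\le Cn^Nr^{dq}(Rr)^{N-aq}\le CMR^{N-aq}.
\end{equation}
Differentiating $G$ and integrating over each period, we also find
\begin{equation}\label{y1}
\int_Q|D^\alpha y_n|\le CMh^{2m-|\alpha|}\to0\qquad\text{for }|\alpha|<2m.
\end{equation}

\emph{Step 4: conclusion.} Take $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$, and set
$$A_n=S_nA,\qquad z_n=S_nZ_R+\eta y_n.$$
These functions tend to zero in $L^1$, and \eqref{c1} follows from \eqref{scale} and \eqref{yq}. By \eqref{Ly},
$$c+Lz_n=S_n'\sigma+(1-\eta)(c-S_n'\rho_R)+\big(L(\eta y_n)-\eta Ly_n\big)\quad\text{in }Q.$$
The last term tends to zero in $L^1(Q)$ by \eqref{y1}. By convergence of Riemann sums, the upper limit of the $L^1(Q)$ norm of the middle term is at most $Cc\int_Q(1-\eta)$. Moreover, \eqref{el1}, \eqref{yq} and H\"older's inequality give
$$\int_Q\max_{\tau\in I}\big|g(A_n+\tau z_n)-g(A_n+\tau S_nZ_R)\big|\le CMR^{N/q-a}.$$
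By \eqref{scale}, the upper limit of the left hand side of \eqref{c2} is therefore at most
$$\frac M\beta\int_{\rn}\max_{\tau\in I}\big|\tau\sigma+g(A+\tau Z_R)-g(A)\big|+CMR^{N/q-a}+Cc\int_Q(1-\eta).$$
As $R\to\infty$, the first term tends to $\theta M$ by dominated convergence, and the second tends to zero. We fix $R$, and then $\eta$, so that the sum is less than $\theta_1M$.
\end{proof}

We now iterate, treating a whole family of functions at once. Let $T$ be the interval $[0,1]$ if $I=[-1,1]$, and a single point if $I=\{-1,1\}$. Put $\CC=C(T)$. An element $v\in L^s(U;\CC)$ is a family $(v_t)_{t\in T}$. We write $|v|=\max_t|v_t|$ and denote by $\|v\|_s$ the $L^s$ norm of $|v|$. The maps $L$ and $g$ act for each fixed $t$, and scalar functions are regarded as families independent of $t$.

\begin{lemma}\label{iter}
Let $(A,\sigma)$ be an $I$-profile and let $U\subset\rn$ be bounded and open. Let $v\in L^q(U;\CC)$, $e\in L^1(U;\CC)$ and $\varepsilon>0$. Then there are $w\in L^q(U;\CC)$ and a scalar function $f\in L^1(U)$ such that, after extension of all functions by zero,
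\begin{equation}\label{exact}
e_t+Lw_t+g(v_t+w_t)-g(v_t)=f\quad\text{in }\mathcal D'(\rn),\qquad\forall t\in T,
\end{equation}
and
\begin{equation}\label{bounds}
\|w\|_1\le\varepsilon,\qquad\|f\|_1\le C\|F(A)\|_1\|e\|_1.
\end{equation}
The constant $C$ depends only on $m$, $N$, $q$ and the profile. Moreover, each $w_t$ is the limit in $L^q$ of functions $W_t^k\in C_c^\infty(U)$ such that $LW_t^k\to Lw_t$ in $L^1$.
\end{lemma}

\begin{proof}
Fix $\theta_1\in(\theta,1)$, and then $\delta\in(0,1)$ such that $\theta_2:=2\delta+(1+\delta)\theta_1<1$.

\emph{One step.} We claim that there are a finite sum $\tilde w$ of products of elements of $C_c^\infty(U)$ and of $\CC$, and a function $\tilde f\in L^1(U)$, such that the new error
$$\tilde e=e+L\tilde w+g(v+\tilde w)-g(v)-\tilde f$$
and the corrections satisfy
\begin{equation}\label{step}
\begin{gathered}
\|\tilde e\|_1\le\theta_2\|e\|_1,\qquad\|\tilde w\|_1\le\varepsilon,\\
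\|\tilde w\|_q^q\le C\|e\|_1,\qquad\|\tilde f\|_1\le C\|F(A)\|_1\|e\|_1.
\end{gathered}
\end{equation}
We may assume $e\ne0$. By density, there is a finite sum $\bar e=\sum_jc_j\tau_j1_{Q_j}$ with $\|e-\bar e\|_1\le\delta\|e\|_1$. Here the $Q_j\subset U$ are disjoint open cubes, $c_j>0$, and $\tau_j\in\CC$ has norm one. In both cases $\tau_j$ takes its values in $I$, and
$$\sum_jc_j|Q_j|\le(1+\delta)\|e\|_1.$$
Apply Lemma \ref{cloud} to each pair $(Q_j,c_j)$ and set
$$w_n=\sum_j(A_{j,n}+\tau_jz_{j,n}),\qquad f_n=\sum_jF(A_{j,n}).$$
For large $n$ these satisfy the last three bounds in \eqref{step}. The corresponding error is
$$(e-\bar e)+\big(\bar e+F(w_n)-f_n\big)+\big(g(v+w_n)-g(v)-g(w_n)\big).$$
Since the cubes are disjoint, \eqref{c2} bounds the norm of the second term by $(1+\delta)\theta_1\|e\|_1$.

The third term is treated as in the lemma of Brezis and Lieb \cite{bl}. The sequence $|w_n|$ is bounded in $L^q$ and tends to zero in measure. Hence $|w_n|\rightharpoonup0$ in $L^q$ and $|w_n|^{q-1}\rightharpoonup0$ in $L^{q'}$. By \eqref{el2}, the norm of the third term is at most
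$$C\int_U\big(|v|^{q-1}|w_n|+|v||w_n|^{q-1}\big)\to0.$$
A sufficiently large $n$ proves the claim.

\emph{Iteration.} Start from $W^0=0$, $f^0=0$ and $e^0=e$. At stage $k$, apply the claim to $v+W^k$, $e^k$ and $2^{-k-1}\varepsilon$, and put
$$W^{k+1}=W^k+\tilde w,\qquad f^{k+1}=f^k+\tilde f,\qquad e^{k+1}=\tilde e.$$
By induction,
\begin{equation}\label{tele}
e^k=e+LW^k+g(v+W^k)-g(v)-f^k,\qquad\|e^k\|_1\le\theta_2^k\|e\|_1.
\end{equation}
By \eqref{step}, the increments of $W^k$ in $L^q(U;\CC)$ and those of $f^k$ in $L^1(U)$ decay geometrically. Let $w$ and $f$ be the limits; they satisfy \eqref{bounds}. By \eqref{el1}, $g(v+W^k)\to g(v+w)$ in $L^1(U;\CC)$. Thus \eqref{tele} shows that $LW_t^k$ converges in $L^1(\rn)$, and passing to the limit gives \eqref{exact}.
\end{proof}

If $U\subset\Omega$, identity \eqref{exact} can be tested with any $\varphi\in X$, because $\varphi$ extends to a function in $C_c^\infty(\rn)$. Adding $w_t$ therefore preserves the boundary conditions.

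\section{Proof of the nonuniqueness results}\label{sec:non}

It remains to construct profiles. The first construction uses the failure of the maximum principle for Riesz potentials of order greater than two. We need the potential of a sphere to be more than twice as large at the center as on the sphere itself.

\begin{lemma}\label{p1}
If \eqref{bad} holds, there is a $[-1,1]$-profile.
\end{lemma}

\begin{proof}
Let $\omega$ be the uniform probability measure on the unit sphere. For $|x|=1$, the variable $|x-y|^2/4$ has, under $d\omega(y)$, the beta distribution with both parameters equal to $(N-1)/2$. Using the duplication formula we obtain
\begin{equation}\label{lambda}
\begin{aligned}
\lambda(m,N):=\int|x-y|^{-a}\,d\omega(y)&=2^{-a}\,\frac{\Gamma(m-\frac12)\,\Gamma(N-1)}{\Gamma(\frac{N-1}2)\,\Gamma(\frac N2+m-1)}\\
&=\prod_{j=0}^{m-2}\frac{m+j}{\frac N2+j}.
\end{aligned}
\end{equation}
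This quantity decreases with $N$. Moreover $\lambda(2,9)=4/9$, $\lambda(3,9)=16/33$, and
$$\frac{\lambda(m+1,2m+5)}{\lambda(m,2m+3)}=\frac{4m^2+4m-3}{4m^2+4m+\frac34}<1.$$
Hence $\lambda=\lambda(m,N)<1/2$ under \eqref{bad}. Fix $\ell\in(\lambda,1/2)$.

Since $a<N-1$, the potential $\Phi*(\omega-\ell\delta_0)$ is continuous away from the origin. On the unit sphere it equals $\gamma(\lambda-\ell)<0$. Let $\sigma_-$ be a nonnegative mollifier of integral one, and put
$$\sigma_+=\omega*\sigma_-,\qquad\sigma=\sigma_+-\ell\sigma_-,\qquad Z=\Phi*\sigma.$$
If the support of $\sigma_-$ is small enough, then $Z<0$ on $\operatorname{supp}\sigma_+$. Let $V=-\sigma_+/Z$ there and $V=0$ elsewhere. Then $V$ is nonnegative, continuous and compactly supported, and
$$\|\sigma+VZ\|_1=\ell<1-\ell=\int\sigma.$$
Mollifying $(V/q)^{1/(q-1)}$, we find $A\in C_c^\infty(\rn)$ such that
$$\|\sigma+g'(A)Z\|_1<\int\sigma.$$

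For $0<s\le1$, the function
$$s^{-1}\max_{|\tau|\le1}\big|g(A+\tau sZ)-g(A)-\tau s\,g'(A)Z\big|$$
is bounded by $2q(|A|+|Z|)^{q-1}|Z|\in L^1(\rn)$, and it tends to zero pointwise as $s\to0$. Consequently
$$\int\max_{|\tau|\le1}\big|\tau s\sigma+g(A+\tau sZ)-g(A)\big|\le s\|\sigma+g'(A)Z\|_1+o(s).$$
Thus $(A,s\sigma)$ is a profile for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thnon}]
Take $\zeta\in C_c^\infty(U)$ with $\int\zeta>0$. For $t\in[0,1]$ put
$$v_t=u+t\zeta,\qquad e_t=tL\zeta+g(u+t\zeta)-g(u).$$
By \eqref{el1}, we can make $\|e\|_1$ as small as we wish by multiplying $\zeta$ by a small positive constant. Apply Lemma \ref{iter} with the profile of Lemma \ref{p1}. We obtain $w$ and $f$ satisfying \eqref{exact}, with $\|f\|_1<\varepsilon$ and $\|w\|_1\le\frac13\int\zeta$.

By \eqref{exact}, each function $u_t=u+t\zeta+w_t$ solves \eqref{pb} with the same datum $\mu+f$, and it equals $u$ outside $U$. The function $t\mapsto\io(u_t-u)$ is continuous. It is at most $\frac13\int\zeta$ at $t=0$ and at least $\frac23\int\zeta$ at $t=1$. Hence the family $(u_t)$ contains a continuum of distinct solutions.

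If $u=0$, the functions $t\zeta+W_t^k$ give the required approximation.
\end{proof}

By \eqref{bounds}, a profile with $A=0$ leaves the datum unchanged. We obtain one from the extremal of the Sobolev inequality.

\begin{lemma}\label{p2}
If \eqref{window} holds, there is a $\{-1,1\}$-profile with $A=0$.
\end{lemma}

\begin{proof}
Since $g$ is odd, we need $\sigma\in C_c^\infty(\rn)$ such that
\begin{equation}\label{goal}
\|\sigma+g(\Phi*\sigma)\|_1<\int\sigma.
\end{equation}
It suffices to find such a $\sigma$ in $L^1\cap L^\infty$. Indeed, let $1/p=1/q+2m/N$, so that $p>1$. By the Hardy--Littlewood--Sobolev inequality, both sides of \eqref{goal} are continuous on $L^1\cap L^p$, where $C_c^\infty$ is dense.

Put $b=(aq-N)/2$. Condition \eqref{window} says that
\begin{equation}\label{b}
\min\{b,m-b\}\ge4q\log(10q).
\end{equation}
Let $\phi$ and $\psi$ be the probability densities on $\rn$ proportional to
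$$(1+|x|^2)^{-N/2-m}\qquad\text{and}\qquad(1+|x|^2)^{-N/2-b},$$
respectively. Set $Y=\Phi*\phi$ and $W=\Phi*\psi$. It is classical (see \cite{li}) that $Y$ is a positive multiple of $(1+|x|^2)^{-a/2}$. Since $aq/2=N/2+b$,
\begin{equation}\label{Yq}
Y^q=\|Y\|_q^q\,\psi.
\end{equation}

We show that $W$ is much smaller than $Y$ in $L^q$. Start from the beta integral
$$\int_1^\infty(s-1)^{m-b-1}(s+|x|^2)^{-N/2-m}\,ds=C(1+|x|^2)^{-N/2-b}.$$
Substitute $s=1/y$ and compare the integrals over $\rn$ to fix the constant. With $\mathrm B$ denoting Euler's beta function, this gives
$$\psi(x)=\frac1{\mathrm B(b,m-b)}\int_0^1y^{b-1}(1-y)^{m-b-1}\,y^{N/2}\phi(\sqrt y\,x)\,dy.$$
The potential of $y^{N/2}\phi(\sqrt y\,x)$ is $y^{a/2}Y(\sqrt y\,x)$, whose $L^q$ norm is $y^{b/q}\|Y\|_q$. By Minkowski's inequality,
$$\|W\|_q\le\delta\|Y\|_q,\qquad\delta:=\frac{\Gamma(b+b/q)\,\Gamma(m)}{\Gamma(b)\,\Gamma(m+b/q)}.$$
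Since $(\log\Gamma)''(s)\ge1/s$ and $b/q\le m$,
$$-\log\delta=\int_0^{b/q}\!\!\int_{b+t}^{m+t}(\log\Gamma)''(s)\,ds\,dt\ge\frac{b(m-b)}{2qm}\ge\frac{\min\{b,m-b\}}{4q}.$$
By \eqref{b}, $\delta\le1/(10q)$. Hence $(1+4\delta)^q\le e^{2/5}<3/2$.

Choose $s>0$ with $s^{q-1}\|Y\|_q^q=4$, and let $\sigma=s(4\psi-\phi)$. Then $\int\sigma=3s$, and \eqref{Yq} gives $g(sY)=4s\psi$. Therefore
$$\sigma+g(\Phi*\sigma)=-s\phi+g(sY)-g(sY-4sW).$$
By the first inequality in \eqref{el1} and Minkowski's inequality,
$$\|\sigma+g(\Phi*\sigma)\|_1\le s+4s\big((1+4\delta)^q-1\big)<3s.$$
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thwild}]
We apply Lemma \ref{iter} with the profile of Lemma \ref{p2}. Thus $T$ is a point, and $f=0$ in \eqref{exact}.

i) If a solution exists, $\mu$ is diffuse by Lemma \ref{dec}. Conversely, let $\mu$ be diffuse and let $f_0,v_0$ be as in \eqref{deceq}. Given $\zeta\in C_c^\infty(\Omega)$ and $\varepsilon>0$, take
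$$U=\Omega,\qquad v=v_0+\zeta,\qquad e=L\zeta+g(v)-f_0.$$
Lemma \ref{iter} gives $w\in L^q(\Omega)$ with $\|w\|_1\le\varepsilon$ and
$$L(\zeta+w)+g(v+w)=f_0\quad\text{in }\mathcal D'(\rn).$$
Together with \eqref{deceq}, this shows that $v_0+\zeta+w$ solves \eqref{pb}. Since $\zeta$ and $\varepsilon$ are arbitrary, the solutions are dense in $L^1(\Omega)$.

ii) Let $U$ be a ball compactly contained in the given one, and let $0\ne\zeta\in C_c^\infty(U)$. Apply Lemma \ref{iter} with $v=\zeta$, $e=F(\zeta)$ and $\varepsilon<\|\zeta\|_1$. Then $u=\zeta+w$ is nonzero, vanishes outside $U$, and satisfies $F(u)=0$ in $\mathcal D'(\rn)$.
\end{proof}

\section{Some remarks on other nonlinearities and on the remaining case}\label{sec:rem}

The construction depends only on the behavior of the absorption at infinity. Let $\tilde g$ be continuous, with $\tilde g(s)/g(s)\to1$ as $|s|\to\infty$, and put $k=\tilde g-g$. For each $\delta>0$ we have $|k(s)|\le\delta|s|^q+C_\delta$. In the proof of Lemma \ref{iter}, the sequence $|k(v+w_n)-k(v)|$ is therefore equi-integrable. It tends to zero in measure, hence in $L^1$. The map $v\mapsto\tilde g(v)$ is also continuous from $L^q(U;\CC)$ to $L^1(U;\CC)$. So Lemma \ref{iter} holds with $\tilde g$ in place of $g$ in \eqref{exact}, with the same profiles. Theorems \ref{thnon} and \ref{thwild} then hold for $Lu+\tilde g(u)=\mu$.

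When $m=2$ and $N=8$, Theorem \ref{thuni} gives uniqueness for $q\le2$. For $q>2$ neither of our arguments applies: this pair lies outside the range of \eqref{wp}, and \eqref{lambda} gives exactly $\lambda(2,8)=1/2$. We leave this case open. We also do not know the least order $m$ for which the conclusion of Theorem \ref{thwild} ii) holds for some $N$ and $q$.

\end{document}
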